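\documentclass[aps,twocolumn,floatfix]{revtex4}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\half}{\mbox{$\textstyle \frac{1}{2}$}}
\newcommand{\av}[1]{\langle #1 \rangle}
\tolerance = 10000

\title{From hard cores to finite repulsion: a spin gap for weakly
paired bosonic atoms in optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We show that the pairing of two-component bosons in a one-dimensional
lattice survives a {\em finite} repulsion $U$ between identical atoms,
in chains of {\em any} length. For an attraction $V<0$ between the
components, we prove that each unpaired atom costs a fixed energy as
soon as $U$ exceeds a power of the inverse spin gap of the fermionic
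Hubbard chain. With the Bethe ansatz value of that gap, and for large
$U/t$, this covers all attractions with $Ct/\ln(U/t)\le |V|\le U$,
where $t$ is the tunneling amplitude and $C$ a constant. The range
extends from on-site pairs to widely overlapping Cooper pairs. We also
derive two signatures of the gap that can be measured.

\end{abstract}

\maketitle

Cold atoms in optical lattices have made it possible to realize
one-dimensional Bose gases so repulsive that they imitate fermions
\cite{Girardeau,TG}. Paredes and Cirac proposed to take this imitation
further by using two internal levels \cite{PC}. If identical atoms
never share a site, the gas maps exactly onto the Hubbard chain, and an
attraction between the levels produces Cooper pairs and a spin gap. In
a real lattice, however, the repulsion $U$ is finite. For that case
Ref.~\cite{PC} offered an estimate of energy scales and exact
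diagonalization for six atoms, which do not decide whether the gap
persists in a long chain.

In this letter we prove that it does. Our result applies to the full
bosonic Hamiltonian, with no truncation of the occupation numbers. It
holds for every chemical potential in the band, and for an arbitrarily
weak attraction if $U$ is large enough. Neither the required $U$ nor
the bound on the gap depends on the length. The only property of the
fermions that we import is the size of their gap.

Paired phases of Bose mixtures have been studied at length by field
theory and by simulation \cite{Kuklov,Mathey,Hu,Gremaud}. In one
dimension the most detailed picture is that of Hu {\em et al.}
\cite{Hu}, whose one-loop renormalization group equations predict that
a finite $U$ {\em destroys} the pairs when $|V|$ is below a threshold
of order $t^2/U$. Thus the correction to the hard core is not harmless.
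For fermions, a rigorous lower bound on the spin gap has recently been
found by following the singly occupied sites in imaginary time
\cite{Mott}. We know of no proof for weakly attracting bosons at finite
$U$ and finite density. The standard theorems on the stability of gaps
\cite{stab} do not apply, since the density excitations are gapless.
Our mechanism is the following. An unpaired atom is a unit step in the
accumulated spin along the chain. Such a step can be located to within
$R$ sites at an energy cost of order $t/R$, however long the chain is.
It is then enough to understand regions of a fixed size, where the
bosons can be compared with fermions. The comparison has boundary
errors much larger than the gap. We overcome them with an exact
inequality which holds because the two components have the same
Hamiltonian.

We consider an open chain of $M$ sites, and write
$n_{j\sigma}=a^\dagger_{j\sigma}a_{j\sigma}$,
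$n_j=n_{j\uparrow}+n_{j\downarrow}$,
$s_j=n_{j\uparrow}-n_{j\downarrow}$, $N=\sum_j n_j$, and
$S=\sum_j s_j$. The interaction of Ref.~\cite{PC} is
$U\sum_{j\sigma}n_{j\sigma}^2+V\sum_j n_{j\uparrow}n_{j\downarrow}$.
For $V<0$ we put $g=|V|/2$ and $u=U-g$. Up to a multiple of $N$, which
we absorb in the chemical potential $\mu$, the Hamiltonian is
\bea
H&=&K_\uparrow+K_\downarrow+g\sum_{j=1}^M s_j^2, \label{ham}\\
K_\sigma&=&-t\sum_{j=1}^{M-1}
(a^\dagger_{j\sigma}a_{j+1\sigma}+{\rm h.c.})\nonumber\\
&&+\sum_{j=1}^M\left[u\,n_{j\sigma}(n_{j\sigma}-1)
-\mu\,n_{j\sigma}\right].\nonumber
\eea
We denote by $E_0$ its lowest energy over all particle numbers. We
assume $0<|V|\le U$, so that $u\ge g$ and $u\ge U/2$, and we take
$|\mu|\le 3t$. This interval contains the whole band of the hard-core
chain, which is empty for $\mu\le-2t$, half filled at $\mu=0$, and full
for $\mu\ge 2t$. The letters $c$ and $C$ will stand for positive
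numerical constants, which may change from line to line.

Let us recall first the limit $U\to\infty$. The Jordan--Wigner
transformation turns (\ref{ham}) into the attractive Hubbard chain
$H^F$, leaving the occupation numbers unchanged \cite{PC}. Let $e(h)$
be the ground state energy per site of $H^F-hS$ for $M\to\infty$. The
spin gap of the fermions is the critical field
\be
\delta_F=\sup\{h\ge0:\ e(h)=e(0)\}. \label{deltaF}
\ee
According to the Bethe ansatz \cite{LW,BW,Essler}, $\delta_F$ is
positive for every $V<0$ and every $\mu$. It is smallest at $\mu=0$,
where it equals
\be
g-2t+4t\int_0^\infty
\frac{J_1(\omega)\,d\omega}{\omega\,(1+e^{g\omega/t})}. \label{LW}
\ee
For $|V|\ll t$ this behaves as
$(4/\pi)\sqrt{|V|t}\,e^{-2\pi t/|V|}$ \cite{Ovch}.

We can now state our result for finite $U$. {\em For every $M$ the
bosonic Hamiltonian satisfies
\be
H\ \ge\ E_0+\Delta\,|S| \label{main}
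\ee
in each of the following two cases.} {\bf a)} {\em If $U\ge16t$, with
$\Delta=|V|/2-Ct$.} {\bf b)} {\em If $\delta=\min(\delta_F,|V|/2,t)$
is positive and}
\be
U\ge Ct\,(t/\delta)^{46},\quad\mbox{\em with}\quad
\Delta=ct\,(\delta/t)^{23}. \label{caseb}
\ee

Case a) describes tightly bound pairs. It is exact to leading order,
since for $t=\mu=0$ an unpaired atom costs $|V|/2$. Case b) is the main
result, as it reaches pairs that are much larger than the distance
between atoms. Inserting (\ref{LW}) \cite{footnotea}, we find for large
$U/t$ a gap independent of $M$ in the entire range
\be
\frac{Ct}{\ln(U/t)}\le|V|\le U. \label{range}
\ee

For the proof we set $t=1$ and assume $u\ge8$. We need three general
inequalities.

{\bf i)} {\em Response to a Zeeman field.} For any real numbers $y_j$,
\be
H-E_0\ \ge\ g\sum_j\,(2y_js_j-y_j^2). \label{GD}
\ee
This is the bound of Kubo and Kishi \cite{KK}, which rests on Lieb's
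spin-reflection positivity \cite{Lieb}. Let us check that it holds for
bosons. We write a normalized state with fixed $N_\uparrow$ and
$N_\downarrow$ as a matrix $\Phi$, whose rows and columns are labeled
by the configurations of the two components. Let $K$ and $\hat n_j$ be
the real symmetric matrices of $K_\sigma$ and $n_{j\sigma}$. The mean
value of $K_\uparrow+K_\downarrow+g\sum_j(s_j-y_j)^2$ is
\[
\tr\Phi^\dagger K\Phi+\tr\Phi K\Phi^\dagger
+g\sum_j\|(\hat n_j-y_j)\Phi-\Phi\hat n_j\|_2^2 ,
\]
with the Hilbert--Schmidt norm. Put $\Phi_1=(\Phi\Phi^\dagger)^{1/2}$
and $\Phi_2=(\Phi^\dagger\Phi)^{1/2}$. For Hermitian $A_1,A_2$, the
singular value decomposition and the Schwarz inequality give \cite{KLS}
\[
2\,\tr\Phi^\dagger A_1\Phi A_2\le
\tr(\Phi_1A_1)^2+\tr(\Phi_2A_2)^2 .
\]
We apply this to the cross terms, with $A_1=\hat n_j-y_j$ and
$A_2=\hat n_j$. All other terms depend only on $\Phi_1^2$ or on
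$\Phi_2^2$. Since $y_j$ drops out of $[\hat n_j-y_j,\Phi_1]$, the mean
value is at least the average of $\av{H}$ in the normalized states
$\Phi_1$ and $\Phi_2$. Both are at least $E_0$, which proves
(\ref{GD}).

{\bf ii)} {\em Cutting the chain.} For an interval $B$ of sites, let
$H_B$ contain the terms of $H$ inside $B$, and let $E_B\le0$ be its
lowest energy. Let $n_{\partial B}$ be the sum of $n_j$ at the two ends
of $B$ (a single site is counted twice). For any $k$ disjoint
intervals,
\be
H-E_0\ \ge\ \sum_B\,(H_B-n_{\partial B}-E_B-8). \label{cut}
\ee
Indeed, the tunneling term on a bond $(j,j+1)$ is at least
$-n_j-n_{j+1}$. Hence $H\ge\sum_B(H_B-n_{\partial B})+H'$, where $H'$
describes the remaining sites, with the chemical potential raised by
one for each adjacent cut. Take a ground state of $H'$, with energy
$E'$, and let $\rho$ be the largest $\av{n_j}$ in it. Removing an atom
from the corresponding site cannot lower the energy, so
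\bea
0&\le&\sum_\sigma\av{a^\dagger_{j\sigma}[H',a_{j\sigma}]}\nonumber\\
&\le&(7+g)\rho-2u\sum_\sigma\av{n_{j\sigma}(n_{j\sigma}-1)}\nonumber\\
&\le&(7+u)\rho-u(\rho^2-2\rho).\nonumber
\eea
Here tunneling contributes at most $2\rho$ and the chemical potential
at most $5\rho$. Thus $\rho\le4$. The product of this state with ground
states of the $H_B$ of definite particle numbers shows that
$E_0\le\sum_BE_B+E'+8k$, and (\ref{cut}) follows. Choosing single sites
for the intervals and using $n(n-1)\ge2(n-1)$ for integer $n$, we also
obtain, for any set $\Omega$ of sites,
\be
\sum_{j\in\Omega}n_j\le5|\Omega|+(H-E_0)/u. \label{dens}
\ee

{\bf iii)} {\em Cost of an imprecise measurement.} This is the IMS
localization formula \cite{IMS} in configuration space. Let
$Y_1,Y_2,\ldots$ be finitely many real functions of the occupation
numbers. Let $\chi(z)=\epsilon^{-1/2}\cos(\pi z/2\epsilon)$ for
$|z|\le\epsilon$, and $\chi=0$ otherwise. To a normalized state $\Psi$
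we associate the states $\Psi_\alpha=\prod_k\chi(\alpha_k-Y_k)\Psi$.
Each of them lives on configurations with $|Y_k-\alpha_k|\le\epsilon$.
Since $\int\chi^2=1$, integration over the outcomes $\alpha$ restores
the mean value of any function of the occupation numbers. For the energy
we have
\be
\int d\alpha\,\av{\Psi_\alpha|H|\Psi_\alpha}\le\av{H}
+\frac{\pi^2}{8\epsilon^2}\sum_b\av{\omega_b\gamma_b}. \label{IMS}
\ee
Here $\omega_b=n_b+n_{b+1}+2$, and $\gamma_b$ is the largest value of
$\sum_k(Y_k'-Y_k)^2$ over the hops across the bond $(b,b+1)$ out of the
given configuration, the prime denoting the value after the hop. To see
this, note that the matrix element of a hop is multiplied by
$\prod_k\int\chi(z)\chi(z+Y_k'-Y_k)\,dz$. As
$\int\chi'^2=\pi^2/4\epsilon^2$, this factor lies between
$1-(\pi^2/8\epsilon^2)\sum_k(Y_k'-Y_k)^2$ and $1$. The matrix elements
of the hops across the bond add up in modulus to at most $\omega_b$.
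Then (\ref{IMS}) follows from $2|\Psi\Psi'|\le|\Psi|^2+|\Psi'|^2$ for
the amplitudes of the two configurations.

Let us now locate the unpaired atoms. We fix $N_\uparrow$ and
$N_\downarrow$, and by symmetry we may take $S>0$. For every integer
$b$ we define the height $\varphi_b=\sum_{j\le b}s_j$, with $s_j=0$
outside the chain. It vanishes on the left of the chain and equals $S$
on the right. A hop across $(b,b+1)$ changes $\varphi_b$ by $\pm1$ and
leaves all other heights alone. We call a set
$I=\{kL+1,\ldots,(k+1)L\}$ an $L$-cell, and denote by $I^+$ the next
one and by $\varphi(I)$ the average of $\varphi_b$ over $I$. The height
must cross each of the levels $m+\half$, $m=0,\ldots,S-1$. To record
where, we use a list of $L$-cells $I_0,\ldots,I_{S-1}$, in which
repetitions are allowed. A configuration {\em fits} the list with
tolerance $\theta$ if, for all $m$,
\be
\varphi(I_m)\le m+\half+\theta,\qquad
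\varphi(I_m^+)\ge m+\half-\theta. \label{fit}
\ee
Let $\lambda(L,\theta)$ be the largest $\lambda\le u$ such that
$\av{H}-E_0\ge\lambda S$ for every state whose configurations all fit
one and the same list. We claim that
\be
\lambda(2L,\theta)\ge\lambda(L,\theta+2\epsilon)
-\frac{C}{L\epsilon^2}. \label{rec}
\ee

Take a state that fits a list of $2L$-cells. We may assume
$\av{H}-E_0\le uS$, as otherwise there is nothing to prove. The sets
$I_m\cup I_m^+$ consist of at most $4S$ different $L$-cells $J$. We
measure $\varphi(J)$ once for each of them, with precision $\epsilon$.
On the bonds of these cells $\gamma_b\le L^{-2}$, and elsewhere
$\gamma_b=0$. By (\ref{dens}) and (\ref{IMS}) the energy rises by at
most $CS/L\epsilon^2$. Consider an outcome with $\Psi_\alpha\ne0$ and a
level $m$. Some half $J_1$ of $I_m$ has
$\alpha_{J_1}\le m+\half+\theta+\epsilon$, and some half $J_2$ of
$I_m^+$ has $\alpha_{J_2}\ge m+\half-\theta-\epsilon$. Let $J$ be the
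last cell before $J_2$ that obeys the first of these bounds. Then $J^+$
obeys the second. Therefore $\Psi_\alpha$ fits a list of $L$-cells with
tolerance $\theta+2\epsilon$, and integrating over $\alpha$ gives
(\ref{rec}).

For $L\ge2NM$ every configuration fits, with $\theta=0$, the list in
which all $I_m$ are $\{-L+1,\ldots,0\}$. We start from such an $L$ of
the form $2^kR$ and descend to a given length $R$. In the step that
ends at $2^iR$ we use $\epsilon_i=(1-2^{-1/3})2^{-i/3}/16$. The
tolerances add up to at most $1/8$, and the costs
$C/2^iR\epsilon_i^2$ form a convergent geometric series. Thus, for {\em
every} state with the given particle numbers and every integer
$R\ge1$,
\be
\av{H}-E_0\ \ge\ S\left[\lambda(R,1/8)-C/R\right]. \label{crit}
\ee
The length of the chain has disappeared from the error term.

This settles at once the regime of strong attraction. For $R=1$ the
heights in (\ref{fit}) are integers, so $I_m=\{b\}$ means
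$\varphi_b\le m$ and $\varphi_{b+1}\ge m+1$. If $k\ge1$ levels are
assigned to $b$, then $s_{b+1}\ge k$ and hence $2s_{b+1}-1\ge k$. Using
(\ref{GD}) with $y_j=1$ on these sites and $y_j=0$ elsewhere, we get
$\lambda(1,1/8)\ge g$. This proves a).

We turn to case b), where a step is hidden among large fluctuations of
the height. Decreasing $\delta$ by at most a factor of two, we may take
$1/\delta$ to be an integer. We first show that the {\em averaged}
heights are pinned to the integers. Let $p(z)$ be the squared distance
from $z$ to the nearest integer. For a union $\Omega$ of $k$ $R$-cells,
and for $L$ dividing $R$, define
\[
{\cal P}_L=\sum_{I\subset\Omega}p(\varphi(I)),\qquad
Z=\sum_{j\in\Omega,\sigma}n_{j\sigma}(n_{j\sigma}-1),
\]
where $I$ runs over $L$-cells. We will prove that
\be
\delta\,{\cal P}_L+uZ\le C\,(H-E_0+k) \label{pin}
\ee
whenever
\be
\delta L\ge16,\qquad L^3\ge\delta R^2,\qquad u\ge CR^2. \label{cond}
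\ee
Note that (\ref{cond}) implies $R/L^2\le1$.

Let $B$ be the part of one $R$-cell that lies in the chain. We count
heights from the left end of $B$, which shifts them by an integer and
does not affect $p$. Consider first the Hubbard chain on $B$, with
lowest energy $E^F_B$, and put $X=H_B^F-E_B^F$. Dividing a long chain
into copies of $B$ gives $|B|e(0)\ge E_B^F-2$, because the tunneling
term of one bond has norm $2$. Products of ground states of the copies
give $H_B^F-\delta\sum_js_j\ge|B|e(\delta)$. Since $e(\delta)=e(0)$,
\be
X+2\ge\delta\sum_{j\in B}s_j. \label{field}
\ee

The fermions have a rotation symmetry that the bosons lack, and we use
it to make the field in (\ref{field}) local. Let $s_j^x,s_j^y,s_j^z=s_j$
be twice the components of the fermionic spin. Among the $L$-cells that
lie in $B$ together with both their neighbors, select every third one.
For a selected cell $I$ define
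\[
F_I(j)=\max\{0,1-{\rm dist}(j,I)/L\},\quad
G_I^a=\sum_jF_I(j)s_j^a .
\]
The $F_I$ have disjoint supports. Given numbers $|\kappa_I|\le1/2$,
choose $\vartheta_j\in[\pi/3,2\pi/3]$ with
$\cos\vartheta_j=\sum_I\kappa_IF_I(j)$. We rotate the spin at site $j$
about the $x$ axis by $\pm\vartheta_j$, and average (\ref{field}) over
the two overall signs. On the right, $s_j^z$ becomes
$s_j^z\cos\vartheta_j$. On the left, the tunneling term of each bond is
multiplied by $\cos[(\vartheta_{b+1}-\vartheta_b)/2]$. As
$|\vartheta_{b+1}-\vartheta_b|\le1/L$, this changes $X$ by at most
$CR/L^2$ in norm. Hence
\be
X+C\ge\delta\sum_I\kappa_IG_I^z. \label{lin}
\ee

Next we measure the $G_I^z$ with precision
$\epsilon=(\delta L)^{-1/4}\le1/2$. The bound (\ref{IMS}) holds equally
for the hard-core chain, and gives a cost of at most $C/L\epsilon^2$
per cell. For each outcome we apply (\ref{lin}) with $2\kappa_I$ equal
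to $\alpha_I$ truncated to $[-1,1]$. Writing $\zeta(G)=\min(G^2,1)$, we
have $4\kappa_IG\ge\zeta(G)-\epsilon^2$ whenever
$|G-\alpha_I|\le\epsilon$. The total error is at most
$C(R/L)\sqrt{\delta/L}$, which is bounded by (\ref{cond}). After a
global rotation we arrive at
\be
X+C\ge\frac{\delta}{4}\sum_I\zeta(G_I^x). \label{quad}
\ee

To pass from small spin fluctuations to integer heights we use the
twist $w_I=e^{i\pi\varphi(I)}$ \cite{LSM,twist} and the rotation
$\Gamma_I=e^{i\pi G_I^x/2}$. The twist is a product of one-site
factors. To the left of $I$ they equal $(-1)^{n_j}$, which commutes
with all rotations, and to the right they equal $1$. Inside $I$ the
rotation $\Gamma_I$ reverses $s_j^z$. Therefore
$\Gamma_Iw_I^\dagger\Gamma_I^\dagger=w_I$, that is,
\[
e^{2\pi i\varphi(I)}=(w_I\Gamma_Iw_I^\dagger)\,\Gamma_I^\dagger .
\]
For any vector $\psi$ this gives
\[
\|(e^{2\pi i\varphi(I)}-1)\psi\|\le\|(\Gamma_I-1)\psi\|
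+\|(\Gamma_I-1)w_I^\dagger\psi\| .
\]
Since $|e^{2\pi iz}-1|^2\ge16p(z)$ and
$|e^{i\pi z/2}-1|^2\le4\zeta(z)$, we obtain the operator inequality
\be
2p(\varphi(I))\le\zeta(G_I^x)+w_I\,\zeta(G_I^x)\,w_I^\dagger.
\label{comm}
\ee
Let $W$ be the product of the $w_I$ over the selected cells. Then
$WG_I^xW^\dagger=w_IG_I^xw_I^\dagger$. In the average of $WXW^\dagger$
and $W^\dagger XW$ some tunneling terms are multiplied by $\cos(\pi/L)$
and nothing else changes. As $X\ge0$, it follows that
$WXW^\dagger\le2X+C$. Thus (\ref{quad}) and its conjugate by $W$ bound
the sums of both terms in (\ref{comm}). We add the three possible
selections. At most three cells with nonzero $p$ have been left out, at
the ends of $B$. Consequently $\delta{\cal P}_L\le C(X+1)$ for the
Hubbard chain on $B$.

Now we let $U$ be finite, still for a single $B$. Let $P$ project onto
$Z=0$, and let $Q=1-P$. We have $PH_BP=H_B^F$, and so
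$E_B\le E_B^F\le0$. Also $\|QH_BP\|\le6R$, so that the off-diagonal
part of $H_B$ is at least $-(72R^2/u)P-(u/2)Q$. On the range of $P$ we
have $n_{\partial B}\le4$. On the range of $Q$ we use $Z\ge2$ and
\[
H_B-n_{\partial B}\ge uZ-7\sum_{j\in B}n_j\ge(u-7/2)Z-14R .
\]
For $u\ge CR^2$ these bounds combine into
\[
H_B-n_{\partial B}-E_B\ge P(X-C)P+uZ/2 .
\]
On the range of $Q$, $\delta{\cal P}_L\le R/4\le uZ/4$. The right side
is therefore at least $c(\delta{\cal P}_L+uZ)-C$. Inserting this in
(\ref{cut}) proves (\ref{pin}).

Because of the term $Ck$, (\ref{pin}) does not by itself assign any
energy to a step. What it shows is that a step cannot be too wide, and
for a narrow step (\ref{GD}) gives a positive energy. To exploit this
we use three lengths,
\be
\ell=\Lambda^6\delta^{-15},\quad r=\Lambda^8\delta^{-21},\quad
R=\Lambda^9\delta^{-23}, \label{scales}
\ee
where $\Lambda$ is a large integer on which the constants below do not
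depend. Both $L=\ell$ and $L=r$ satisfy (\ref{cond}) if $u\ge CR^2$.
Take a state that fits a list of $R$-cells with tolerance $1/8$, and
suppose that $\av{H}-E_0\le S$. Let $\Omega$ be the union of the $I_m$
and $I_m^+$. We apply (\ref{pin}) to $\Omega$ enlarged by the $R$-cells
that follow the $I_m^+$, so that $Z$ includes both ends of every bond
of $\Omega$. This gives
\be
\av{{\cal P}_\ell},\ \av{{\cal P}_r}\le CS/\delta,\qquad
\av{Z}\le CS. \label{apriori}
\ee

For neighboring $r$-cells $J,J^+\subset\Omega$ let
$D_J=\varphi(J^+)-\varphi(J)$, and put ${\cal D}=\sum_JD_J^2$. For any
integer $1\le A\le R/r$, every configuration that fits the list obeys
\be
A\,{\cal D}+{\cal P}_r/A\ge S/64. \label{MM}
\ee
This is a discrete form of the Modica--Mortola bound on the energy of a
kink \cite{MM}. To prove it, fix $m$, and for the $r$-cells in
$I_m\cup I_m^+$ let $z_J$ be $\varphi(J)-m$ truncated to $[0,1]$. By
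(\ref{fit}) there are two neighbors with $z_J\le5/8$ and
$z_{J^+}\ge3/8$. Either $z_{J^+}-z_J\ge1/8$, or $1/4<z_J\le5/8$. In the
latter case consider $A$ consecutive cells that include $J$. If all of
them have $1/8\le z\le7/8$, they contribute at least $A/64$ to
${\cal P}_r$. If not, $z$ changes by more than $1/8$ in fewer than $A$
steps, and its squared increments add up to at least $1/(64A)$. In all
cases the level $m$ contributes at least $1/64$ to the left side of
(\ref{MM}). Nothing is counted twice: a cell has $0<z<1$ for at most
one $m$, and the increments for different $m$ add up in modulus to at
most $|D_J|$. Choosing for $A$ a sufficiently large constant multiple
of $1/\delta$, which is allowed for large $\Lambda$, we deduce from
(\ref{apriori}) and (\ref{MM}) that
\be
\av{{\cal D}}\ge c\,\delta S. \label{grad}
\ee

We now apply a Zeeman field adapted to these gradients. We can write
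$D_J=\sum_j\tau_J(j)s_j$ with triangular weights $\tau_J\ge0$, which
satisfy $\sum_J\tau_J(j)\le1$ and $\sum_j\tau_J(j)\le r$. For real
numbers $\beta_J$ put $y_j=\sum_J\beta_J\tau_J(j)/r$. By the Schwarz
inequality $\sum_jy_j^2\le\sum_J\beta_J^2/r$. Since $\delta\le g$ and
$H\ge E_0$, (\ref{GD}) yields
\be
H-E_0\ge\frac{\delta}{r}\Big[{\cal D}-\sum_J(D_J-\beta_J)^2\Big].
\label{adapt}
\ee

The $\beta_J$ must be obtained from a measurement. Measuring
$\varphi(J)$ directly would cost more than (\ref{adapt}) gains, and
this is why we need the shortest length $\ell$. Let $q(z)$ be the
continuous function that equals the nearest integer when $z$ is within
$1/4$ of it, and is linear with slope $2$ in between. It satisfies
$[q(z)-z]^2\le p(z)$. For each $r$-cell $J\subset\Omega$ we measure
\[
Y_J=\frac{\ell}{r}\sum_{I\subset J}q(\varphi(I)),
\]
the sum running over $\ell$-cells, with precision given by
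$\epsilon^2=\Lambda^{-3/2}\delta^3$. A hop across a bond of $I$ changes
$Y_J$ by at most $2/r$. It does not change $Y_J$ {\em at all} unless
$p(\varphi(I))>1/64$, because $\varphi(I)$ moves by only
$1/\ell\le1/8$. Moreover $n_j\le2+\half\sum_\sigma
n_{j\sigma}(n_{j\sigma}-1)$. By (\ref{IMS}) and (\ref{apriori}), the
cost of the measurement is at most
\be
\frac{C}{\epsilon^2r^2}\av{\ell\,{\cal P}_\ell+Z}\le
C\Lambda^{-1/2}\,\frac{\delta^2S}{r}. \label{cost}
\ee
For the outcome $\alpha$ we choose $\beta_J=\alpha_{J^+}-\alpha_J$. We
have $|\alpha_J-Y_J|\le\epsilon$ and
$\sum_J[Y_J-\varphi(J)]^2\le(\ell/r){\cal P}_\ell$, and there are at
most $2SR/r$ cells. Hence, on the support of $\Psi_\alpha$,
\[
\sum_J(D_J-\beta_J)^2\le
C\left(\epsilon^2SR/r+{\cal P}_\ell\,\ell/r\right).
\]
The mean value of the right side is at most $C\Lambda^{-1/2}\delta S$.
We apply (\ref{adapt}) to each $\Psi_\alpha$ and integrate over
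$\alpha$. With (\ref{grad}) and (\ref{cost}) the result is
\[
\av{H}-E_0\ge(c-C\Lambda^{-1/2})\,\delta^2S/r .
\]
Taking $c\le1$, this also holds for the states with $\av{H}-E_0>S$ that
we had set aside, so it is a lower bound on $S\lambda(R,1/8)$. The
error in (\ref{crit}) is $C/R=C\Lambda^{-1}\delta^2/r$. Fixing
$\Lambda$ large enough, we obtain (\ref{main}) with
$\Delta=c\,\delta^2/r$, under the condition $u\ge CR^2$. In view of
(\ref{scales}) this is (\ref{caseb}), and the proof is complete.

When $\Delta>0$, the bound (\ref{main}) can be tested in two ways.
First, suppose that the two levels are split by a term $-hS$. For
$|h|<\Delta$ the ground state is then exactly unpolarized, for any $M$.
The same bound controls the quantity computed in Ref.~\cite{PC}. If the
ground state contains $N>0$ atoms, then $N$ is even and all states with
$N\pm1$ atoms have $|S|\ge1$. The lowest energies at fixed atom number
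therefore satisfy $(E_{N-1}-2E_N+E_{N+1})/2\ge\Delta$
\cite{footnoteb}.

Second, the gap shows up in the momentum distribution, an observable
for which bosons and fermions differ. Let $a_f=\sum_jf_ja_{j\uparrow}$
for a normalized orbital $f$. Both $a_f$ and $a_f^\dagger$ take the
ground state to states with $|S|=1$, so
\[
\Delta\av{a_f^\dagger a_f+a_fa_f^\dagger}\le
\av{[a_f^\dagger,[H,a_f]]} .
\]
Tunneling and the chemical potential contribute at most $5t$ to the
right side. The interaction contributes
$\sum_j|f_j|^2\av{4Un_{j\uparrow}+g-2gn_{j\downarrow}}$, and
$\av{n_j}\le4$ by the argument in ii). Thus
\be
\av{a_f^\dagger a_f}\le18\,U/\Delta
\ee
for every orbital and every $M$. The peak observed after time of flight
has a bounded occupation as the chain grows, whereas for hard-core
bosons with $V=0$ the occupation grows as $\sqrt{N}$ \cite{Rigol}. The
attraction removes the quasicondensate of single atoms.

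In summary, we have shown that the spin gap predicted for hard-core
bosons is present at finite repulsion, uniformly in the size of the
lattice, from the regime of on-site pairs down to attractions of order
$t/\ln(U/t)$. We have not optimized the exponents in (\ref{caseb}), and
they should not be read as experimental requirements. Our argument does
not reach the predicted threshold $|V|\sim t^2/U$, and it says nothing
about the decay of the pair correlations or about the case $V>0$. On
the other hand, the criterion (\ref{crit}) uses only the conservation
of $S$, the short range of tunneling, and the density bound
(\ref{dens}). It may therefore be useful for other atomic chains in
which a gapped mode coexists with a gapless one.

\begin{thebibliography}{99}
\bibitem{footnotea}
This is the only place where the Bethe ansatz enters. Statements a) and
b) are proved from the definition (\ref{deltaF}) alone. The second
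paper in Ref.~\cite{LW} discusses which steps of the Bethe ansatz
solution have been established with mathematical rigor.
\bibitem{footnoteb}
This applies to every $N$ that is realized in a ground state for some
$\mu$ in our range. Should the density jump at some $\mu$, it covers
the phases on both sides of the jump.
\end{thebibliography}

\end{document}
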